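# A short proof of the uniqueness of the critical catenoid from one plane section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seo proved that an embedded free boundary minimal annulus in the unit ball is the critical catenoid if its boundary has two congruent components and a plane of symmetry. We give a short, self-contained proof that uses neither hypothesis, and so also reproves the recent theorem of Chodosh–Gianocca and Parise–Zhu. The main step is a nodal argument on a single plane section of the annulus.

## 1. Introduction

Throughout, $\Sigma$ is a compact minimal annulus, smoothly embedded in the closed unit ball of $\mathbb R^3$, that meets $\mathbb S^2$ orthogonally along $\partial\Sigma\subset\mathbb S^2$. The *critical catenoid* is the example
$$\{r(\cosh y\cos\theta,\ \cosh y\sin\theta,\ y): |y|\le y_0\},\qquad y_0=\coth y_0>0,\quad r=\frac1{y_0\cosh y_0}.$$

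**Theorem A** (Seo [Se, Theorem 1.1]). *If $\partial\Sigma$ consists of two congruent components and is invariant under the reflection through a plane, then $\Sigma$ is congruent to the critical catenoid.*

We prove Theorem A by proving the following stronger statement, claimed by Nitsche [N] and conjectured by Fraser and Li [FL].

**Theorem B** (Chodosh–Gianocca [CG], Parise–Zhu [PZ]). *$\Sigma$ is congruent to the critical catenoid.*

### Previous proofs

Fraser and Schoen [FS] showed that $\Sigma$ is the critical catenoid if its first Steklov eigenvalue $\sigma_1$ equals $1$. Each of the following proofs establishes $\sigma_1=1$ and then quotes their theorem.

- McGrath [M] assumed symmetry in three orthogonal planes. Kusner and McGrath [KM] assumed antipodal symmetry and used the two-piece property of Lima and Menezes [LM].
- Seo combined [KM] and [LM] with a study of the flux of convex spherical curves, a symmetry principle, and a case analysis of the symmetries.
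- Parise and Zhu (2026) assume no symmetry. From the radial graph theorem of [KM] they obtain an axis that misses $\Sigma$, and they construct global stream coordinates about it. They then intertwine the transformed Steklov operator with a Dirichlet operator and apply a comparison principle.
- Chodosh and Gianocca (2026) independently proved $\sigma_1=1$ for all embedded free boundary minimal surfaces of genus zero. According to [PZ], on whose account we rely, they represent the Steklov form by a radial factor and a nonnegative divergence-free tensor field.

### What is new

The theorems are known. The new contribution is the proof of the central inequality, Proposition 3, which takes the place of $\sigma_1=1$.

The proofs that assume symmetry follow an idea of Choe and Soret [CS]: they play Courant's nodal theorem against orthogonality to the coordinate functions. That orthogonality holds on the two boundary curves taken together, and symmetry is needed to control the signs there. We move the weight of the eigenvalue problem from the boundary to *one star-shaped plane section*. Orthogonality then forces four sign changes on that section, and Courant's argument rules them out.

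This step needs no symmetry, case analysis, special coordinates or transformation of the equation. Its only computation is Green's formula.

Sections 2 and 4 condense known arguments. Lemma 1 is proved as in Souam [So], and the test fields of Section 4 come from [FS]. We prove both parts in full, so no result of [CG], [FS], [KM], [LM], [PZ], [Se] or [So] is assumed. Besides textbook facts on minimal surfaces and elliptic equations, we use only the following classical fact [F].

> **(F)** A smooth Jordan curve in $\mathbb S^2$ with nowhere vanishing geodesic curvature lies in an open hemisphere. Hence, by central projection, it bounds a convex disc in that hemisphere and meets each of its tangent great circles only once.

## 2. A star-shaped section

Parametrize $\Sigma$ conformally by $X:[-T,T]\times\mathbb R/2\pi\mathbb Z\to\Sigma$, with coordinate $z=t+i\theta$. Put $\lambda=|X_t|=|X_\theta|$ and $\Gamma_\pm=\{t=\pm T\}$. Let $\nu$ be a unit normal and $\eta$ the outward unit conormal. The map $X$ is harmonic, and the free boundary condition $X_\eta=X$ reads
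$$X_t=\pm\lambda X\quad\text{on }\Gamma_\pm. \tag{1}$$

On $H^1(\Sigma)$ define
$$Q(f,v)=\int_\Sigma\nabla f\cdot\nabla v-\int_{\partial\Sigma}fv,\qquad Q(f)=Q(f,f).$$
By Green's formula,
$$Q(a\cdot X,v)=0\qquad\text{for all }a\in\mathbb R^3,\ v\in H^1(\Sigma). \tag{2}$$
Taking $v=1$ gives $\int_{\partial\Sigma}X=0$.

As in [N], consider the holomorphic Hopf function
$$-2X_{zz}\cdot\nu=X_{\theta\theta}\cdot\nu+i\,X_{t\theta}\cdot\nu .$$
By (1) it is real on $\partial\Sigma$, so it is a real constant $k$. If $k=0$, then $\Sigma$ lies in a plane, which is impossible because a plane meets $\mathbb S^2$ in only one circle. So the principal curvatures $\pm k/\lambda^2$ never vanish, and $\nu:\Sigma\to\mathbb S^2$ is a conformal immersion.

Along $\Gamma_\pm$, the vector $\nu$ is the unit normal of the curve within $\mathbb S^2$. Therefore
$$\Gamma_\pm\text{ has geodesic curvature }k/\lambda^2\ne0\text{ in }\mathbb S^2. \tag{3}$$
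By (F), each $\Gamma_\pm$ bounds a closed convex disc $D_\pm$ in an open hemisphere, and $\nu$ is injective on each $\Gamma_\pm$.

**Lemma 1.** *The function $u=X\cdot\nu$ has no zero in the interior of $\Sigma$.*

*Proof.* The map $\nu$ sends a collar of $\Gamma_\pm$ to one side of the Jordan curve $\nu(\Gamma_\pm)$. Attach to $\Sigma$, along $\Gamma_\pm$, the spherical disc on the other side. Then $\nu$ extends to a local homeomorphism from a sphere to $\mathbb S^2$. This is a covering, hence a homeomorphism. So $\nu$ identifies $\Sigma$ with a region of $\mathbb S^2$ that omits two open discs.

On this region the Jacobi equation for $u$ reads $\Delta_{\mathbb S^2}u+2u=0$, and $u=0$ on the boundary. Extend the positive and negative parts $u^\pm$ by zero to $\mathbb S^2$. They satisfy $\int|\nabla u^\pm|^2=2\int (u^\pm)^2$. If both were nonzero, some nonzero combination of them would have mean zero and Rayleigh quotient $2$. It would then be a first spherical harmonic, that is, a linear function. This is impossible, since it vanishes on an open set.

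So, after a change of sign, $u\ge0$ and $u$ is superharmonic. Also $du=X\cdot d\nu\neq0$ on $\partial\Sigma$, where $X$ is a nonzero tangent vector. The strong maximum principle gives $u>0$ in the interior. ∎

**Lemma 2.** *There is a unit vector $e$ such that $h=e\cdot X$ has the following properties.*

1. *The section $E=\{h=0\}$ is a smooth Jordan curve in the interior of $\Sigma$, and $\nabla h\neq0$. Each set $\Sigma_\pm=\{\pm h>0\}$ is connected and contains $\Gamma_\pm$.*
2. *$E$ misses the origin, and the polar angle of the plane $e^\perp$ restricts to a diffeomorphism $\phi:E\to\mathbb R/2\pi\mathbb Z$.*

*Proof.* Since $\int_{\partial\Sigma}X=0$, the boundary does not lie in an open hemisphere. So neither boundary curve lies in the convex disc of the other, and $D_+\cap D_-=\emptyset$. The cones over $D_+$ and $D_-$ are convex, contain no line, and meet only at $0$. Hence $0$ is not in the convex hull of $\Gamma_+\cup(-\Gamma_-)$, and we can choose $e$ with $\pm h>0$ on $\Gamma_\pm$.

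By (1), the harmonic function $h_t$ is positive on both boundary curves, hence everywhere. So $E$ is a smooth graph $t=t(\theta)$, which proves the first assertion.

By Lemma 1, along $E$ the vector $X$ is nonzero and not tangent to $E$. Thus $\phi$ is a covering map. Its degree is $\pm1$, because $E$ is a plane Jordan curve. ∎

## 3. The main inequality

On $H^1(\Sigma)$ define
$$\ell(f)=\int_E f\,|\nabla h|,\qquad B(f,v)=\int_E fv\,\frac{|\nabla h|}{|X|},\qquad B(f)=B(f,f).$$

**Proposition 3.** *If $\ell(f)=0$, then $Q(f)\ge0$.*

*Proof.* We begin with two observations about $h^\pm=\max(\pm h,0)$. First, Green's formula on $\Sigma_\pm$ gives
$$Q(h^\pm,v)=-\ell(v)\qquad\text{for all }v\in H^1(\Sigma). \tag{4}$$
Second,
$$f|_E=0\ \text{ and }\ Q(f)\le0\quad\Longrightarrow\quad f\in\operatorname{span}(h^+,h^-). \tag{5}$$
Indeed, if $f$ is smooth and vanishes near $E$, then (2) gives
$$Q(f)=Q(f)-Q(h,f^2/h)=\int_\Sigma h^2\,|\nabla(f/h)|^2 .$$
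By density and Fatou's lemma, $Q(f)\ge\int_\Sigma h^2|\nabla(f/h)|^2$ for every $f\in H^1$ with $f|_E=0$. So in (5), $f/h$ is constant on each of $\Sigma_\pm$.

Now suppose that $Q$ takes a negative value on $\ker\ell$.

**Step 1. A minimizer.** By (4), adding multiples of $h^\pm$ to $f\in\ker\ell$ changes none of $\ell(f)$, $Q(f)$, $B(f)$. After such an addition and a scaling, every $f\in\ker\ell$ with $Q(f)<0$ lies in
$$\mathcal K=\Big\{f\in\ker\ell:\ Q(f)\le0,\ \ \int_{\Gamma_+}f=\int_{\Gamma_-}f=0,\ \ \int_{\partial\Sigma}f^2=1\Big\}.$$
The set $\mathcal K$ is bounded in $H^1$, and the trace maps to $L^2(\partial\Sigma)$ and $L^2(E)$ are compact. So $\mathcal K$ is weakly compact, and on it $B$ is weakly continuous and $Q$ is weakly lower semicontinuous. By (5), $B>0$ on $\mathcal K$.

Hence $Q/B$ attains a minimum $-m<0$ at some $f\in\mathcal K$. Put $P=Q+mB$. Then
$$P\ge0\ \text{ on }\ker\ell,\qquad P(f)=0. \tag{6}$$
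It follows that $P(f,\cdot)$ vanishes on $\ker\ell$, so it equals $\kappa\ell$ for some $\kappa\in\mathbb R$. Replace $f$ by $f+\kappa h^+$. By (4) we now have
$$P(f,\cdot)=0,\qquad \ell(f)=0,\qquad f|_E\not\equiv0. \tag{7}$$

This $f$ is continuous. Away from $E$ it is harmonic with $f_\eta=f$ on $\partial\Sigma$, hence smooth up to the boundary. Near $E$ its Laplacian is a measure on $E$ with $L^2$ density. The logarithmic potential of such a measure is continuous, by the Cauchy–Schwarz inequality, and $f$ differs from it by a harmonic function.

**Step 2. Four sign changes.** By (2) and (7), $mB(f,a\cdot X)=0$ for all $a$, and $m\ne0$. On $E$ we have $X/|X|=(\cos\phi,\sin\phi)$. Together with $\ell(f)=0$, this shows that $f$ is orthogonal to $1,\cos\phi,\sin\phi$ in $L^2(E,|\nabla h|\,ds)$.

We apply the classical Sturm–Hurwitz argument to find points $\zeta_1,\zeta_2,\zeta_3,\zeta_4$, in cyclic order on $E$, with
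$$f(\zeta_1),\,f(\zeta_3)>0>f(\zeta_2),\,f(\zeta_4).$$
By (7), $f$ takes both signs on $E$. If there were no such four points, we would have $f\ge0$ on some arc $|\phi-\phi_0|\le\delta$ with $0<\delta<\pi$, and $f\le0$ on the rest of $E$. Then $f\cdot(\cos(\phi-\phi_0)-\cos\delta)$ would be nonnegative and not identically zero, contradicting orthogonality.

**Step 3. Courant's argument.** For $c\in\mathbb R$ put $f_c=f+ch$. Then $f_c=f$ on $E$, and $P(f_c,\cdot)=0$ by (2) and (7). We claim:

> For every $c$, there is a path from $\zeta_1$ to $\zeta_3$ in $\{f_c>0\}$, and a path from $\zeta_2$ to $\zeta_4$ in $\{f_c<0\}$.

Suppose that $\zeta_1$ and $\zeta_3$ lie in different components $U_1$ and $U_3$ of $\{f_c>0\}$. For $j=1,3$, the function $g_j=f_c\mathbf 1_{U_j}$ is continuous and lies in $H^1$, with gradient $\mathbf 1_{U_j}\nabla f_c$. Hence
$$P(g_j)=P(f_c,g_j)=0,\qquad P(g_1,g_3)=0,\qquad \ell(g_j)>0 .$$
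So $g=\ell(g_3)g_1-\ell(g_1)g_3$ is a nonzero element of $\ker\ell$ with $P(g)=0$.

By (6), $P(g,v)=0$ for all $v\in\ker\ell$, in particular for all $v$ supported away from $E$. Thus $g$ is harmonic on $\Sigma_+$ and on $\Sigma_-$. But $g$ vanishes in a neighbourhood of $\zeta_2$, which meets both of these connected sets. So $g\equiv0$, a contradiction. The same argument applied to $-f_c$ joins $\zeta_2$ to $\zeta_4$.

**Step 4. A winding number.** Identify $\Sigma$ with a ring in $\mathbb C$ by $\zeta=e^z$. For a path $\gamma$ from $\zeta_1$ to $\zeta_3$ in $\{f_c>0\}$, put
$$I(c)=\int_\gamma d\arg\frac{\zeta-\zeta_2}{\zeta-\zeta_4}.$$
By Step 3, any loop in $\{f_c>0\}$ misses some path from $\zeta_2$ to $\zeta_4$, so it has the same winding number about both points. Hence $I(c)$ does not depend on $\gamma$. A path that is admissible for $c$ is admissible for all nearby values, so $I$ is constant on $\mathbb R$.

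Push the arc $\zeta_1\zeta_2\zeta_3$ of $E$ slightly into $\Sigma_+$ and into $\Sigma_-$, keeping its endpoints fixed. This gives two arcs $\gamma_\pm$ that bound a thin lens containing $\zeta_2$ but not $\zeta_4$. On $\gamma_\pm$ we have $f>0$ near the endpoints, and $\pm h>0$ except at the endpoints. So for large $c$,
$$\gamma_+\subset\{f_c>0\},\qquad \gamma_-\subset\{f_{-c}>0\}.$$
Therefore $I(c)-I(-c)=\pm2\pi$, a contradiction. ∎

*Remark.* Proposition 3 implies $\sigma_1=1$. A Steklov eigenfunction with eigenvalue in $(0,1)$ would span, with the constants, a plane on which $Q$ is negative definite, and that plane would meet $\ker\ell$ nontrivially. Theorem B therefore follows at this point from [FS, Theorem 1.2]. The next section concludes directly instead.

## 4. Rotational symmetry

For $\mathbb R^3$-valued maps, we apply $\ell$ to each component and sum $Q$ over the components. Let $s$ be arclength on $\partial\Sigma$, increasing with $\theta$.

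**Lemma 4.** *Let $a\in\mathbb R^3$ and $c\in\mathbb R$. Let $p+iq$ be holomorphic on $\Sigma$ and smooth up to the boundary, with*
$$p=\pm(c-a\cdot X)/\lambda\quad\text{on }\Gamma_\pm. \tag{8}$$
*Then $V=a+pX_t+qX_\theta$ satisfies $Q(V)=-2\int_\Sigma(a\cdot\nu)^2$.*

*Proof.* The map $\xi=pX_t+qX_\theta=2\operatorname{Re}\big((p+iq)X_z\big)$ is harmonic. Since $X_z\cdot X_z=0$, we have $\xi_z\cdot X_z=0$. On $\partial\Sigma$, the real and imaginary parts of this identity are
$$\xi_\eta\cdot X=\xi_s\cdot X_s,\qquad \xi_\eta\cdot X_s=-\xi_s\cdot X .$$
Write $\xi=\alpha X+\beta X_s$ on $\partial\Sigma$. By (1) and (8), $\alpha=c-a\cdot X$. Using $X_{ss}\cdot X=-1$, we get
$$\xi_\eta\cdot X=\alpha+\beta_s,\qquad \xi_\eta\cdot X_s=\beta-\alpha_s .$$
Hence
$$Q(\xi)=\int_{\partial\Sigma}(\xi_\eta-\xi)\cdot\xi=\int_{\partial\Sigma}(\alpha\beta_s-\beta\alpha_s)=2\int_{\partial\Sigma}\beta\;a\cdot X_s .$$
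Since $\int_{\partial\Sigma}X=0$, it follows that
$$Q(V)=Q(\xi)-2\int_{\partial\Sigma}a\cdot\xi-|a|^2|\partial\Sigma|=2\int_{\partial\Sigma}(a\cdot X)^2-|a|^2|\partial\Sigma| .$$
Finally, (2) with $v=a\cdot X$ gives
$$\int_{\partial\Sigma}(a\cdot X)^2=\int_\Sigma\big(|a|^2-(a\cdot\nu)^2\big).$$
Summing this over an orthonormal basis gives $|\partial\Sigma|=2|\Sigma|$. Substituting both identities proves the lemma. ∎

### Proof of Theorems A and B

**The factor $\lambda$ is constant on each boundary curve.** Let $p$ be the harmonic function with boundary values (8). It has a single-valued conjugate $q$ exactly when $\int_0^{2\pi} p\,d\theta$ takes the same value at $t=T$ and $t=-T$, that is, when
$$\int_{\partial\Sigma}(c-a\cdot X)\,\lambda^{-2}\,ds=0 .$$
This condition determines $c$ as a linear function of $a$. The conjugate $q$ is then determined by its value $b$ at a fixed point. So the field $V$ of Lemma 4 depends linearly on $(a,b)\in\mathbb R^4$.

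The condition $\ell(V)=0$ consists of three linear equations, so it holds for some $(a,b)\ne0$. Proposition 3 and Lemma 4 give
$$0\le Q(V)=-2\int_\Sigma(a\cdot\nu)^2 .$$
The image of $\nu$ contains an open set, so $a=0$. Then $c=0$, $p=0$, and $V=bX_\theta$ with $b\neq0$.

Thus $\ell(X_\theta)=0$ and $Q(X_\theta)=0$. By Proposition 3, each component $w$ of $X_\theta$ has $Q(w)=0$ and minimizes $Q$ on $\ker\ell$. Since $w$ is harmonic,
$$0=Q(w,v)=\int_{\partial\Sigma}(w_\eta-w)\,v$$
for every smooth $v$ that vanishes on $E$. Hence $X_{\theta t}=\pm\lambda X_\theta$ on $\Gamma_\pm$. Comparing with the $\theta$-derivative of (1), we obtain $\lambda_\theta=0$ on $\partial\Sigma$.

**$\Sigma$ is a surface of revolution.** By (3), $\Gamma_+$ is now a circle, and $X$ traverses it once at constant speed. So for some unit vector $n$, the harmonic map $W=X_\theta-n\times X$ vanishes on $\Gamma_+$. By (1), $W_t=\lambda W=0$ there too. The holomorphic map $W_z$ therefore vanishes on $\Gamma_+$, hence everywhere, and $W\equiv0$. So $\Sigma$ is invariant under the rotations about $\mathbb Rn$. Being minimal and not planar, it is a piece of a catenoid with that axis.

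**The catenoid is the critical one.** Write its profile curve as $r(\cosh y,\ y-d)$ with $r>0$. At both endpoints, orthogonality to $\mathbb S^2$ and $|X|=1$ give
$$y-\coth y=d,\qquad r\big(|\sinh y|+|\sinh y|^{-1}\big)=1 .$$
The function $y-\coth y$ is strictly increasing on each half-line. So the endpoints are $y_1$ and $-y_2$ with $y_1,y_2>0$, and
$$y_1+y_2=\coth y_1+\coth y_2 . \tag{9}$$
The second endpoint equation forces $y_1=y_2$ or $\sinh y_1\sinh y_2=1$. In the latter case $\coth y_1=\cosh y_2>y_2$ and $\coth y_2=\cosh y_1>y_1$, contradicting (9). Hence $y_1=y_2=y_0$, $d=0$ and $r=1/(y_0\cosh y_0)$.

This proves Theorem B, and with it Theorem A. ∎
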